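\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Pb}[3]{\begin{center}\fbox{\parbox{0.94\textwidth}{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Exact Algorithms and Lower Bounds for\\ Packing Cycles and Planar Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a network has to host $k$ rings, no two of which may share a node. Deciding whether this is possible is the classical \textsc{Cycle Packing} problem. We study it together with its generalization in which the rings are replaced by minor models of a fixed planar graph $H$.

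We solve all of these problems in deterministic time $2^{\bO(k\log k)}n$. For cycles, this improves the $2^{\bO(k\log^2k/\log\log k)}n$ bound of Lokshtanov, Mouawad, Saurabh and Zehavi, and answers their open question. The running time rests on a counting theorem: in a graph without $k$ disjoint models of $H$, disjoint paths can pair up $t$ given vertices in only $2^{\bO(t+k\log k)}$ ways.

We also show that the general result is optimal. For one planar graph on $20$ vertices, a $2^{o(k\log k)}n^{\bO(1)}$ algorithm would imply $\mathsf{FPT}=\mathsf{W}[1]$.
\end{abstract}

\section{Introduction}

\textsc{Cycle Packing} asks whether an undirected $n$-vertex graph contains $k$ vertex-disjoint cycles. It was among the first problems shown to be fixed-parameter tractable~\cite{Bod94}, and it is the subject of the Erd\H{o}s--P\'osa theorem~\cite{EP65}: a graph without $k$ disjoint cycles becomes a forest after deleting $\bO(k\log k)$ vertices. Cycles correspond to minor models of a triangle. Robertson and Seymour~\cite{GM5} extended the duality to models of any planar graph $H$. After the near-linear bound of Chekuri and Chuzhoy~\cite{CC13}, the bound $\bO(k\log k)$ was established for every planar $H$ by Cames van Batenburg, Huynh, Joret and Raymond~\cite{CHJR19}.

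These theorems lead directly to algorithms. A no-instance has treewidth $\bO(k\log k)$, and dynamic programming takes time $2^{\bO(\tw\log\tw)}n$. Together they give $2^{\bO(k\log^2k)}n$. Neither ingredient is easy to improve on its own. The treewidth bound is attained by expanders of large girth. Moreover, Cygan et al.~\cite{CutCount} showed that a $2^{o(\tw\log\tw)}n^{\bO(1)}$ algorithm for \textsc{Cycle Packing} would solve $3$-SAT in subexponential time.

Lokshtanov, Mouawad, Saurabh and Zehavi~\cite{LMSZ19} nevertheless reduced the running time for cycles to $2^{\bO(k\log^2k/\log\log k)}n$, using polynomial space. They asked whether $2^{\bO(k\log k)}n^{\bO(1)}$ is achievable. To the best of our knowledge, their bound has remained the best for cycles, and $2^{\bO(k\log^2k)}n$ the best for general planar $H$.

We answer this question, and add a lower bound that uses an idea from the work of Fioravantes, Gahlawat and Melissinos~\cite{FGM25} on coalitions of bounded size. There, the complexity is determined by \emph{how much information a solution can write on a small separator}. Their algorithm keeps one partial solution for each type of partition that occurs on a bag. Their lower bound makes each separator vertex carry logarithmically many bits, by letting it choose a partner from a shared pool. The checking is left to other vertices, which the parameter does not count. We likewise fill a separator with information to obtain our lower bound.

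\subsection*{Our contribution}

Our main result answers the question of~\cite{LMSZ19} positively, and does so for all planar minors.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
For every fixed planar graph $H$, the \textsc{$H$-Minor Packing} problem can be solved deterministically in time $2^{\bO(k\log k)}n$. In particular, this holds for \textsc{Cycle Packing}.
\end{restatable}

The algorithm works on bags of size $\bO(k\log k)$. Its costly task is to remember how the paths of a partial solution pair up the vertices of a bag, which in general takes logarithmically many bits per vertex. We show that a no-instance can only use a constant number of bits per vertex, plus $\bO(k\log k)$ bits overall. Let $\pi(G,X)$ be the number of matchings on $X$ whose pairs can be joined by vertex-disjoint paths of $G$.

\begin{restatable}{theorem}{thmCount}\label{thm:count}
Let $H$ be a fixed planar graph. If $G$ has no $k$ disjoint models of $H$, then $\pi(G,X)\le 2^{\bO(|X|+k\log k)}$ for every $X\subseteq V(G)$.
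\end{restatable}

Both terms are needed already for cycles, as witnessed by a perfect matching on $X$ and by a clique on $k$ vertices.

We then ask whether Theorem~\ref{thm:alg} can be improved. Bounds of this kind, including that of~\cite{FGM25}, have usually been derived from the Exponential Time Hypothesis, a refutation of which has recently been announced~\cite{Ant26}. Our lower bound does not depend on the status of that hypothesis.

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
There is a planar graph $H_0$ on $20$ vertices such that, unless $\mathsf{FPT}=\mathsf{W}[1]$, the \textsc{$H_0$-Minor Packing} problem cannot be solved in time $2^{o(k\log k)}n^{\bO(1)}$.
\end{restatable}

Thus Theorem~\ref{thm:alg} is optimal as a statement about all planar graphs. We do not claim optimality for cycles.

Several of our tools have earlier sources. Counting realizable pairings to accelerate dynamic programming is the method of Catalan structures~\cite{DFT12}, where the excluded minor is fixed. Here it grows with $k$. Alternating between shrinking a piece with small boundary and removing a small model is the strategy of~\cite{CHJR19}. What we add is a balance between the size of a model and the degrees of its vertices, so that removing it loses only $\bO(\log(|X|+k))$ bits.

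Our reduction combines the partner choice of~\cite{FGM25} with their way of writing the vertices of a clique on a separator. It also uses permutation encodings as in~\cite{LMS18} and the disjoint factors of Bodlaender, Thomass\'e and Yeo~\cite{BTY11}. Exponential lower bounds are derived from $\mathsf{FPT}\ne\mathsf{W}[1]$ in~\cite{Exact26}, for instance for \textsc{Directed $k$-Path}, and our last step follows the same reasoning.

\section{Preliminaries}

\subsection{Graph Theory}

Graphs are finite, simple and undirected. Logarithms are binary, and $[q]=\{1,\dots,q\}$. For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$. The \emph{density} of a nonempty graph $G$ is $|E(G)|/|V(G)|$. A graph of density $d$ has a subgraph of minimum degree at least $d$, and a bipartite subgraph of density at least $d/2$.

A \emph{model} of $H$ in $G$ assigns disjoint nonempty connected \emph{branch sets} of $G$ to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. The vertices of the model are those of its branch sets. A \emph{$k$-packing} is a family of $k$ vertex-disjoint models of $H$.

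A \emph{rooted graph} $(G,X)$ has a set $X\subseteq V(G)$ of \emph{roots}. A \emph{rooted operation} deletes an edge, deletes a non-root, or contracts an edge with at most one end in $X$. A root that takes part in a contraction keeps its identity. A sequence of such operations produces a \emph{rooted minor}. We use the following case of the labelled Graph Minor Theorem, in the analysis only.

\begin{proposition}[\cite{GM20,GM23}]\label{prop:wqo}
In every infinite sequence of graphs with roots numbered $1,\dots,r$, some member is isomorphic, respecting the numbers, to a rooted minor of a later member.
\end{proposition}

\subsection{Problem Formulation}

\Pb{$H$-Minor Packing}{A graph $G$ on $n$ vertices and an integer $k\ge2$.}{Does $G$ contain $k$ vertex-disjoint models of $H$?}

\textsc{Cycle Packing} is the case $H=K_3$. Constants hidden in the $\bO$-notation may depend on~$H$.

A \emph{linkage} of $(G,X)$ is a set of vertex-disjoint paths, each with at least one edge and with both ends in $X$. Roots may also occur as internal vertices. The \emph{pattern} of the linkage is the matching on $X$ formed by the pairs of ends. We write $\Pi(G,X)$ for the set of all patterns, so that $\pi(G,X)=|\Pi(G,X)|$. Adding roots destroys no pattern, and a rooted operation creates none.

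\subsection{Parameterized Complexity and Treewidth}

We refer to~\cite{Book} for the classes $\mathsf{FPT}$ and $\mathsf{W}[1]$ and for tree-decompositions. As is customary, $o(k\log k)$ stands for $k\log k/\omega(k)$ with $\omega$ computable, nondecreasing and unbounded.

We use \emph{nice} tree-decompositions with leaf, introduce-vertex, introduce-edge, forget and join nodes. Leaves have empty bags, and each edge is introduced exactly once. A decomposition of width $b$ can be brought into this form, with $\bO(bn)$ nodes, in time $b^{\bO(1)}$ times its size~\cite{Book}.

\begin{proposition}[\cite{GM5,CHJR19}]\label{prop:ep}
For every planar $H$ there are constants $a$ and $w$ such that every graph $G$ without a $k$-packing has a set $Z$ of at most $ak\log k$ vertices with $\tw(G-Z)\le w$.
\end{proposition}

\begin{proposition}[\cite{Kor21}]\label{prop:tw}
Given $G$ and $b$, in time $2^{\bO(b)}n$ one can either find a tree-decomposition of width at most $2b+1$ or conclude that $\tw(G)>b$.
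\end{proposition}

\section{Graphs without a Large Packing}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. Fix $H$, let $a$ and $w$ be as in Proposition~\ref{prop:ep}, and let $h=\max\{2,|V(H)|\}$. Every model of $K_h$ contains a model of $H$.

\step{High-level idea.} We first shrink the graph as far as possible without losing a pattern. Suppose that it then has $\tau$ roots and $d\tau$ edges. If $d$ is bounded, there are only $2^{\bO(\tau)}$ linkages. Otherwise, we find a model with about $\log\tau/\log d$ vertices. Describing how a linkage passes through a vertex of degree at most $d^2$ takes $\bO(\log d)$ bits, so the entire model costs $\bO(\log\tau)$ bits. Vertices of larger degree are rare enough to be paid for separately. Finally, we can remove a model fewer than $k$ times.

\subsection{Small models in reduced graphs}

We call $(G,X)$ \emph{reduced} if every rooted operation destroys some pattern.

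\begin{lemma}\label{lem:piece}
For every $r$ there is a number $g(r)$ with the following property. If $(G,X)$ is reduced, $A\subseteq V(G)\setminus X$ and $|N(A)|\le r$, then $|A|\le g(r)$.
\end{lemma}

\begin{proof}
Consider $J=G[A\cup N(A)]$ as a graph with roots $N(A)$, numbered arbitrarily. The \emph{profile} of $J$ is the set of graphs $F$ on these numbers for which $J$ has internally disjoint paths, one joining the ends of each edge of $F$, with all internal vertices in $A$. There are finitely many profiles.

If the lemma fails, there are examples $(G_i,X_i,A_i)$, for $i=1,2,\dots$, with $|A_i|$ strictly increasing, whose graphs $J_i$ have the same number of roots and the same profile. By Proposition~\ref{prop:wqo}, some $J_i$ is a rooted minor of a later $J_j$. Perform the corresponding nonempty sequence of operations inside $G_j$. These are rooted operations of $(G_j,X_j)$, since $A_j\cap X_j=\emptyset$.

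No path of a linkage of $(G_j,X_j)$ ends in $A_j$. Hence its edges in $J_j$ split into paths as in the definition of the profile. Replacing them by corresponding paths of $J_i$ gives a linkage with the same pattern. So the operations destroy no pattern, a contradiction.
\end{proof}

Set $r=h+2w+2$ and $\ell=(w+2)(g(r)+1)$. A graph $\Gamma$ is a \emph{short minor} of $G$ if $G$ contains a subdivision of $\Gamma$ in which each edge is replaced by a path with at most $\ell$ edges. Let $\nabla(G)$ be the largest density of a short minor of $G$. The next proof adapts the bag marking of Kim et al.~\cite{Kim16} and the neighborhood counting of Gajarsk\'y et al.~\cite{Gaj17}.

\begin{lemma}\label{lem:dense}
There is a constant $c_0$ such that every nonempty reduced $(G,X)$ with $\tw(G-X)\le w$ has $K_h$ as a short minor or satisfies $|E(G)|\le|X|\,(2+\nabla(G))^{c_0}$.
\end{lemma}

\begin{proof}
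Assume that $K_h$ is not a short minor, and write $\nabla=\nabla(G)$. Take a rooted tree-decomposition of $G-X$ of width at most $w$, with bags $B_t$. Process its nodes one by one, children before parents. When $t$ is processed, let $U_t$ consist of the vertices that occur in the subtree of $t$ and in no bag marked so far. Mark $t$ if
\begin{itemize}
\item[(a)] the subtrees of two different children of $t$ contain marked nodes, or
\item[(b)] some component $D_t$ of $G[U_t]$ has at least $h$ neighbors in $X$.
\end{itemize}
Let $p$ nodes satisfy (b), and fix one set $D_t$ for each of them. At most $2p$ nodes are marked. Let $Y$ be the union of $X$ and the marked bags.

\step{The components of $G-Y$ are small.} Let $C$ be such a component. The nodes whose bags meet $C$ are unmarked and form a subtree, with top node $t$, say. Since $C\subseteq U_t$ and $t$ fails (b), the set $C$ has fewer than $h$ neighbors in $X$. By (a), a maximal subtree of unmarked nodes is adjacent to at most two marked nodes. For the one containing $t$, their bags contain $N(C)\setminus X$. Hence $|N(C)|\le r$. By Lemma~\ref{lem:piece}, all components of $G-Y$ with a given neighborhood have at most $g(r)$ vertices in total.

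\step{The sets $D_t$ are disjoint.} Suppose that $D_t$ meets $D_{t'}$, where $t'$ was processed before $t$. The connected set $D_t$ avoids $B_{t'}$, so its vertices occur only strictly below $t'$. Let $t''$ be the top node whose bag meets $D_t$. It was processed before $t$, and $D_t\subseteq U_{t''}$. Therefore $t''$ was marked by (b). This contradicts $D_t\subseteq U_t$.

\step{Paths in $D_t$ are short.} The vertices of $D_t\setminus B_t$ occur only strictly below $t$, so they belong to no bag marked later. Thus they lie outside $Y$. A path in $D_t$ consequently consists of at most $w+1$ vertices of $B_t$ and at most $w+2$ subpaths of $G-Y$. It has at most $\ell-1$ vertices.

\step{Counting.} Start with the edgeless graph $\Gamma$ on $X$. For each $D_t$ in turn, pick two of its neighbors in $X$ that are not yet adjacent in $\Gamma$, and add an edge between them, routed through $D_t$. The graph $\Gamma$ remains a short minor of $G$. It therefore contains no $K_h$, so a suitable pair always exists. It follows that $p\le\nabla|X|$ and
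\[
|Y|\le|X|\bigl(1+2(w+1)\nabla\bigr).
\]

Build a short minor $\Gamma'$ on $Y$ in the same way from the components of $G-Y$, skipping a component if its neighborhood is already a clique. At most $\nabla|Y|$ components are not skipped. Every subgraph of $\Gamma'$ has a vertex of degree at most $2\nabla$. Hence $\Gamma'$ has at most $|Y|(2\nabla+1)^{r}$ nonempty cliques with at most $r$ vertices. No component has an empty neighborhood, because $(G,X)$ is reduced. Thus
\[
|V(G)|\le|Y|+g(r)\,|Y|\bigl(\nabla+(2\nabla+1)^r\bigr).
\]
The lemma follows, since $|E(G)|\le\nabla|V(G)|$.
\end{proof}

We also need that denser graphs contain smaller clique models. This is a theorem of Kostochka and Pyber~\cite{KP88}. We include a proof, by their layering method, of the form we use.

\begin{lemma}\label{lem:kp}
Let $\lambda\ge2$. A graph with at most $M$ vertices and density at least $2h(4\lambda)^{2h}$ has a model of $K_h$ with at most $h+h^2\log M/\log\lambda$ vertices.
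\end{lemma}

\begin{proof}
Take a bipartite subgraph $\Gamma_0$ of density at least $h(4\lambda)^{2h}$, with sides $P$ and $Q$. We construct $\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_{2h}$, losing a factor of at most $4\lambda$ in density in each round.

Let $\Gamma_i$ have density $d$, and pass to a subgraph of minimum degree at least $d$. Let $L_0,L_1,\dots$ be its breadth-first layers from some vertex, and put $S_j=L_0\cup\dots\cup L_j$. The least $s$ with $|S_{s+1}|\le\lambda|S_s|$ satisfies $\lambda^s\le M$. The set $S_{s+1}$ spans at least $d|S_s|/2\ge d|S_{s+1}|/(2\lambda)$ edges, all between consecutive layers. So, for some $j\le s$, the set $L_j\cup L_{j+1}$ induces a graph $\Gamma_{i+1}$ of density at least $d/(4\lambda)$. A star has density below $1$, hence $j\ge1$. Each vertex of $L_j$ is joined to $L_0$ by a path whose other vertices, at most $s$ in number, lie in $V(\Gamma_i)\setminus V(\Gamma_{i+1})$. Moreover, $L_j$ is the intersection of $V(\Gamma_{i+1})$ with one of the two sides.

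The same side, say $P$, occurs in $h$ of the rounds. The graph $\Gamma_{2h}$ has density at least $h$, so we may choose $h$ of its vertices in $P$. Each of these $h$ rounds supplies a connected set of at most $h\log M/\log\lambda$ vertices that is adjacent to all the chosen vertices. These sets are disjoint and avoid $\Gamma_{2h}$. Adding a different chosen vertex to each gives the model.
\end{proof}

\begin{lemma}\label{lem:small}
There is a constant $c\ge16$ with the following property. Let $(G,X)$ be reduced, with $\tw(G-X)\le w$ and $|X|\le\tau$, where $\tau\ge1$. If $G$ has $m=d\tau$ edges and $d\ge c$, then $G$ has a model of $K_h$ with at most $c\log m/\log d$ vertices.
\end{lemma}

\begin{proof}
Note that $\log m/\log d\ge1$. If $K_h$ is a short minor, there is a model of constant size. Otherwise, set $\lambda=d^{1/(4hc_0)}$. Lemma~\ref{lem:dense} gives $\nabla(G)\ge\lambda^{4h}-2$. For $c$ large enough, we have $\lambda\ge2$ and $\lambda^{4h}-2\ge2h(4\lambda)^{2h}$.

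A densest short minor has at most $m$ edges, and hence at most $m$ vertices. By Lemma~\ref{lem:kp}, it has a model of $K_h$ with $\bO(\log m/\log d)$ vertices. Keep a spanning tree of each branch set and one edge between any two branch sets. Replacing these edges by their paths, each of length at most $\ell$, gives the required model in $G$.
\end{proof}

\subsection{Counting the patterns}

A deleted vertex can be paid for either through the number of roots or through its degree.

\begin{lemma}\label{lem:delete}
Let $v$ be a vertex of degree $\delta$ in $(G,X)$, and let $|X|\le\tau$ with $\tau\ge2$. Then:
\begin{itemize}
\item[(i)] $\pi(G,X)\le\tau^2\,\pi(G-v,X\setminus\{v\})$;
\item[(ii)] $\pi(G,X)\le(1+\delta)^2\,\pi(G-v,(X\setminus\{v\})\cup S)$ for some $S\subseteq N(v)$ with $|S|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), discard from a linkage the path containing $v$, if there is one. The pattern is determined by the ends of that path and the pattern of the rest.

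For (ii), let $S$ be the set of neighbors of $v$ along the linkage. Delete $v$ and discard any single-vertex paths that arise. This leaves a linkage of $(G-v,(X\setminus\{v\})\cup S)$. For $x\in S$, let $x'$ be its partner in the new pattern, or $x$ itself if it has none. The path through $v$ had ends $x',y'$ if $S=\{x,y\}$, and ends $x',v$ if $S=\{x\}$. All other paths are unchanged. So $S$ and the new pattern determine the old pattern. There are at most $(1+\delta)^2$ sets $S$, and we take one with the most patterns.
\end{proof}

We can now prove the counting theorem.

\thmCount*

\begin{proof}
Let $\tau=C(|X|+k\log k)$, with the constant $C$ so large that
\begin{equation}\label{eq:tau}
|X|+ak\log k+4ck\log\tau\le\tau/2.
\end{equation}
This is possible because $k\log\tau=k\log k+\tau\cdot\frac{\log(\tau/k)}{\tau/k}$ and $\tau/k\ge C$. Add to $X$ the set $Z$ of Proposition~\ref{prop:ep}. Now $\tw(G-X)\le w$. This inequality survives rooted operations, vertex deletions and the addition of roots.

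We modify $(G,X)$ in steps, and verify below that there are never more than $\tau$ roots. Each step begins by applying rooted operations that preserve $\Pi(G,X)$, until the graph is reduced. Let $m=d\tau$ be its number of edges. If $d<c$, we stop. Otherwise, we distinguish three cases.

\step{Case 1: $d\ge\tau$.} Here $\log m\le2\log d$, so Lemma~\ref{lem:small} gives a model of $K_h$ with at most $2c$ vertices. Delete them using Lemma~\ref{lem:delete}(i). The number of patterns drops by a factor of at most $\tau^{4c}$, and no root is added.

\step{Case 2: $d<\tau$ and all degrees are at most $d^2$.} Here $\log m\le2\log\tau$, so there is a model of $K_h$ with at most $2c\log\tau/\log d$ vertices. Delete them one by one using Lemma~\ref{lem:delete}(ii). Each deletion loses a factor of at most $(1+d^2)^2\le d^6$. The step therefore loses a factor of at most $\tau^{12c}$ and adds at most $4c\log\tau$ roots.

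\step{Case 3: $d<\tau$ and some vertex has degree $\delta>d^2$.} Delete it using Lemma~\ref{lem:delete}(ii). This loses a factor of at most $(1+\delta)^2$ and adds at most two roots.

\medskip
After a model is deleted, all later graphs are minors of what remains. The deleted models thus correspond to disjoint models in the original graph. Hence Cases 1 and 2 occur fewer than $k$ times in total.

Group the steps of Case 3 according to the value $D\in\{c,2c,4c,\dots\}$ with $D\le d<2D$. The number of edges never increases, so the degrees $\delta$ in one group sum to less than $2D\tau$. Each exceeds $D^2$, so the group has at most $2\tau/D$ steps. Over all groups, Case 3 adds at most $8\tau/c\le\tau/2$ roots. These estimates hold for every initial segment of the process. By~\eqref{eq:tau} and induction, the number of roots never exceeds $\tau$.

The function $\log(1+x)/x$ is decreasing for $x>0$. So the logarithm of the total loss in Case 3 is at most
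\[
\sum_{D\in\{c,2c,4c,\dots\}}2\cdot 2D\tau\cdot\frac{\log(1+D^2)}{D^2}=\bO(\tau).
\]
Every case deletes a vertex, so the process stops. The final graph has fewer than $c\tau$ edges, and hence at most $2^{c\tau}$ linkages. For the original rooted graph, we conclude that
\[
\log\pi(G,X)\le c\tau+12ck\log\tau+\bO(\tau)=\bO(\tau).\qedhere
\]
\end{proof}

\section{FPT Algorithm parameterized by $k$}

As in~\cite{FGM25}, we store only the types that are actually realized below a bag. Theorem~\ref{thm:count} will show that there are few of them until a packing appears.

\thmAlg*

\begin{proof}
Apply Proposition~\ref{prop:tw} with $b=\lceil ak\log k\rceil+w$. If $\tw(G)>b$, we answer yes, which is correct by Proposition~\ref{prop:ep}. Otherwise we obtain a nice tree-decomposition with bags $B_t$ of size $\bO(k\log k)$. Let $G_t$ consist of the vertices and edges introduced in the subtree of $t$.

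Let $s=10k(|V(H)|+|E(H)|)$, and fix a set of $s$ \emph{labels} disjoint from $V(G)$. A \emph{type} at $t$ is a graph $K$, on $B_t$ together with some of the labels, such that:
\begin{itemize}
\item $G_t$ contains a subdivision of $K$ in which every vertex of $B_t$ represents itself, and
\item the degrees of the \emph{special} vertices of $K$ sum to at most $s$, where a vertex is special if it is a label or has degree at least $3$.
\end{itemize}
The second condition is preserved by taking subgraphs, by subdividing an edge with a bag vertex, and by turning a label into a bag vertex.

\step{Types detect packings.} We claim that $G_t$ has a $k$-packing if and only if some type at $t$ has one. Each type is a minor of $G_t$, which gives one direction.

Conversely, take a $k$-packing of $G_t$. In each model, keep one edge for each edge of $H$. In each branch set, keep a minimal nonempty tree containing the ends of the kept edges that lie in that set. Suppress the degree-two vertices of these trees that are not such ends. A tree with $j\ge1$ ends then has at most $2j$ vertices. The resulting graph $F$ has a $k$-packing, at most $s$ vertices and degree sum at most $s$, and $G_t$ contains a subdivision of it. Add the missing vertices of $B_t$ to $F$, as subdivision vertices if they lie on this subdivision and as isolated vertices otherwise. Labelling the vertices outside $B_t$ gives a type with a $k$-packing.

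\medskip
We compute all types from the leaves upwards. In each rule, we discard duplicates and graphs that violate the second condition.

\step{Leaf Nodes.} The only type is the empty graph.

\step{Introduce Nodes.} A newly introduced vertex is isolated in $G_t$, and we add it to every type of the child. For a newly introduced edge $uv$, we output $K$ and $K+uv$ for every type $K$ of the child. This finds every type, because a subdivision that uses $uv$ must use it as the entire path representing the edge $uv$.

\step{Forget Nodes.} Let $v$ be forgotten. For every type of the child, we try each applicable option: delete $v$ if it is isolated; suppress $v$ if it has exactly two neighbors and they are nonadjacent; or replace $v$ by any unused label. In a subdivision realizing a type at $t$, the vertex $v$ is unused, is internal to a path, or represents a label. These are precisely the three options.

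\step{Join Nodes.} We output $K_1\cup K_2$ for all types $K_1,K_2$ of the two children that use disjoint sets of labels. The graphs of the children meet only in $B_t$, so the two subdivisions can be combined. Conversely, in a subdivision realizing a type at $t$, no path has an internal vertex in $B_t$. Each path and each label therefore belongs to one child, and the type splits accordingly.

\step{Running time.} After computing the types at a node, we test each of them for a $k$-packing. We answer yes as soon as a test succeeds, and no if the tests fail at every node. This is correct by the claim above. A type has at most $|B_t|+s=\bO(k\log k)$ edges. So it can be tested in time $2^{\bO(k\log k)}$, by trying to delete, contract or keep each edge and comparing the components of the result with those of $k$ copies of $H$.

If all tests at $t$ fail, then $G_t$ has no $k$-packing. We bound the number of types at such a node. There are $2^s$ choices for the labels. At most $s$ edges have a special end, and there are at most $(|B_t|+s+1)^{2s}$ choices for them. The remaining edges form a graph of maximum degree at most two on $B_t$, which is a union of three matchings. The paths representing one matching are vertex-disjoint, so each matching belongs to $\Pi(G_t,B_t)$. By Theorem~\ref{thm:count}, the number of types is at most
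\[
2^s\,(|B_t|+s+1)^{2s}\,\pi(G_t,B_t)^3=2^{\bO(k\log k)}.
\]
A node is processed only after all tests at its children have failed. Hence each of the $\bO(bn)$ nodes takes time $2^{\bO(k\log k)}$.
\end{proof}

The algorithm does not need to know the constants of Section~\ref{sec:count}.

\section{A Matching Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. We reduce from the following problem, which is $\mathsf{W}[1]$-hard parameterized by $\kappa$ (see~\cite{Book}).

\Pb{Multicolored Clique}{A graph whose vertices are partitioned into $\kappa\ge2$ classes $V_1,\dots,V_\kappa$, each of size $\nu\ge2$.}{Is there a clique with one vertex in each class?}

\step{The construction.} The graph $H_0$ has two \emph{poles} $u,v$ and three \emph{lobes}. Lobe $i$ consists of two triangles $x_{i1}y_{i1}z_{i1}$ and $x_{i2}y_{i2}z_{i2}$ and the edge $z_{i1}z_{i2}$. The pole $u$ is adjacent to all the $x_{ij}$, and $v$ to all the $y_{ij}$. One lobe together with the poles is a subdivided triangular prism, with $u$ and $v$ on a common face. Hence $H_0$ is planar. It has $20$ vertices.

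Let $q$ be the least integer with $q!\ge\nu$. Then $2\le q\le\nu$ and $q^q\le(q!)^2\le(q\nu)^2\le\nu^4$. Within each class, give the vertices distinct \emph{names}, which are permutations of $[q]$ written as strings in $[q]^q$.

We next create a set $Z$ of \emph{hubs}. Certain pairs of hubs are called \emph{letters}. A \emph{register} $R$ consists of $2q$ hubs $a_1,\dots,a_q,b_1,\dots,b_q$ and has the letters $R[r,c]=\{a_r,b_c\}$ for $r,c\in[q]$. Its $r$-th \emph{row} is $R[r,1],\dots,R[r,q]$. We create a register $R_i$ for each $i\in[\kappa]$, and a register $R_{ij}$ for each ordered pair $i\ne j$. For each $i<j$, two further hubs form a letter $f_{ij}$. Thus $|Z|=2k$, where
\[
k=\kappa^2q+\binom{\kappa}{2}.
\]

Consider a sequence of $L$ rows, and denote the $c$-th letter of the $r$-th row by $e_{r,c}$. Suppose that for each $\alpha\in[q]^L$ we are given a \emph{leaf}, that is, a word $W(\alpha)$ containing no letter of these rows. For $r=L,\dots,1$ and $\alpha\in[q]^{r-1}$, define
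\[
W(\alpha)=E_r\;\bigl(e_{r,1}\,W(\alpha1)\,e_{r,1}\bigr)\cdots\bigl(e_{r,q}\,W(\alpha q)\,e_{r,q}\bigr)\;E_r,
\qquad E_r=e_{r,1}\cdots e_{r,q}.
\]
The word obtained for the empty string $\alpha$ is the \emph{selector} on these rows. We use the following words, in which all leaves not mentioned are empty.
\begin{itemize}
\item The \emph{spare word} lists every letter of $R_1,\dots,R_\kappa$, each twice consecutively.
\item For $i\in[\kappa]$, the word $W_i$ is a selector on the rows of $R_i$. If $\sigma$ names a vertex of $V_i$, then the leaf at $\sigma$ lists the letters $R_{ij}[r,\sigma(r)]$, for all $j\ne i$ and $r\in[q]$, each twice consecutively.
\item For $i<j$, the word $W_{ij}$ is a selector on the rows of $R_{ij}$ followed by those of $R_{ji}$. If $\sigma$ and $\sigma'$ name adjacent vertices of $V_i$ and $V_j$, then the leaf at $\sigma\sigma'$ consists of six copies of $f_{ij}$.
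\end{itemize}

Finally, we build $G$. It contains the hubs and, for each word, a path with one vertex $z_p$ per position $p$. If $p$ carries the letter $\{a,b\}$, we add new vertices $x_p,y_p$, the triangle $x_py_pz_p$, and the edges $ax_p$ and $by_p$. A selector has at most $q^{2q}\le\nu^8$ leaves, so the construction takes polynomial time.

\step{High-level idea.} Each model of $H_0$ needs two hubs, and they must form a letter. A $k$-packing therefore matches each $a_r$ with a partner $b_c$ from the shared pool of its register, so one model records about $\log q$ bits. The models then occupy all the leaves of a selector except the one addressed by these choices. The free leaves copy names between registers and check adjacency.

\step{Properties of $k$-packings of $G$.} A \emph{factor} of a letter $e$ is an interval of at least two positions of one word that begins and ends with $e$. An \emph{arrangement} consists of a partition of $Z$ into $k$ \emph{chosen} letters and three factors of each chosen letter, with all $3k$ factors pairwise disjoint.

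\begin{lemma}\label{lem:arr}
The graph $G$ has $k$ disjoint models of $H_0$ if and only if there is an arrangement.
\end{lemma}

\begin{proof}
The hubs of a letter, the paths of three disjoint factors of it, and the triangles at the ends of these factors form a subdivision of $H_0$. Thus an arrangement gives a $k$-packing.

For the converse, note that the only cycles of $G-Z$ are the triangles $x_py_pz_p$. Consider a model containing at most two hubs, and let $S$ be the set of vertices of $H_0$ whose branch sets contain a hub. Then $H_0-S$ is a minor of $G-Z$, so it has no cycle of length greater than three. Some lobe $i$ avoids $S$. The cycles $ux_{i1}z_{i1}z_{i2}x_{i2}$ and $vy_{i1}z_{i1}z_{i2}y_{i2}$ now force $S=\{u,v\}$. Since $|Z|=2k$, every model of a $k$-packing contains exactly two hubs, one in the branch set of each pole.

Fix such a model. The branch sets of a triangle $x_{ij}y_{ij}z_{ij}$ lie in $G-Z$, and their union contains a cycle meeting all three. So, for some position $p$, each contains one vertex of the triangle $x_py_pz_p$. The branch set containing $x_p$ is a singleton, because the third neighbor of $x_p$ is a hub. Every non-pole vertex of $H_0$ has degree three, so this hub belongs to the model. The same holds for $y_p$. Hence the letter at $p$ consists of the two hubs of the model.

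Neither $\{x_p\}$ nor $\{y_p\}$ is adjacent to a branch set of the other triangle of the lobe. Therefore $z_p$ lies in the branch set of $z_{ij}$. The branch sets of $z_{i1}$ and $z_{i2}$ have a connected union in $G-Z$. This union must contain the whole path between the two corresponding positions, which is a factor. The three lobes give three factors, and all factors obtained from the packing are disjoint.
\end{proof}

In an arrangement, each row has exactly one chosen letter, and the chosen letters of a register $R$ are $R[r,\sigma(r)]$ for a permutation $\sigma$. We say that $R$ \emph{holds} $\sigma$. In the next lemma, ``factor'' refers to the $3k$ factors of a fixed arrangement.

\begin{lemma}\label{lem:sel}
Let $e_{1,c_1},\dots,e_{L,c_L}$ be the chosen letters in the rows of a selector. Suppose that each has at most one factor outside the selector. Then each has exactly one such factor. Moreover, all factors of other letters in the selector lie inside the leaf $W(c_1\cdots c_L)$.
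\end{lemma}

\begin{proof}
We show by induction on $r$ that all factors in the selector, except those of $e_{1,c_1},\dots,e_{r,c_r}$, lie inside $W(c_1\cdots c_r)$. This is trivial for $r=0$.

Assume it for $r-1$. The letter $e_{r,c_r}$ has at least two factors in $W(c_1\cdots c_{r-1})$, where it occurs exactly four times. So it has exactly two there, one from the first occurrence to the second and one from the third to the fourth. Its remaining factor is outside the selector. Within $W(c_1\cdots c_{r-1})$, the two factors leave uncovered only $W(c_1\cdots c_r)$ and parts of the two copies of $E_r$. These parts contain no chosen letter, which completes the induction.
\end{proof}

We now complete the reduction.

\thmLower*

\begin{proof}
We show that an arrangement exists if and only if there is a multicolored clique.

Let $\sigma_1,\dots,\sigma_\kappa$ name the vertices of such a clique. Let $R_i$ and every $R_{ij}$ hold $\sigma_i$, and choose all the letters $f_{ij}$. Give each chosen letter of a register the two factors in its own selector described in the proof of Lemma~\ref{lem:sel}. The leaf of $W_i$ at $\sigma_i$ and the leaf of $W_{ij}$ at $\sigma_i\sigma_j$ remain free. The chosen letters of $R_i$ take their third factors in the spare word. Those of $R_{ij}$ take theirs in the free leaf of $W_i$. Each $f_{ij}$ takes three factors in the free leaf of $W_{ij}$. This is an arrangement.

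Conversely, consider an arrangement, and let $R_i$ hold $\sigma_i$. A letter of $R_i$ occurs only twice outside $W_i$, so Lemma~\ref{lem:sel} applies to $W_i$. Outside its own selector, a letter of $R_{ij}$ occurs only in $W_i$. Its factors there must lie in the leaf at $\sigma_i$, so it has at most one. Hence Lemma~\ref{lem:sel} also applies to every $W_{ij}$. It shows that each chosen letter of $R_{ij}$ does have a factor in the leaf of $W_i$ at $\sigma_i$. Therefore $\sigma_i$ names a vertex $v_i\in V_i$, and $R_{ij}$ holds $\sigma_i$.

The hubs of $f_{ij}$ belong to no other letter, so $f_{ij}$ is chosen. By Lemma~\ref{lem:sel}, its factors lie in the leaf of $W_{ij}$ at $\sigma_i\sigma_j$. This leaf is thus nonempty, and $v_iv_j$ is an edge. So $v_1,\dots,v_\kappa$ form a clique.

By Lemma~\ref{lem:arr}, the reduction is correct. Since $k\le2\kappa^2q$ and $q\log q\le4\log\nu$, we have $k\log k=\bO(\kappa^3\log\nu)$. Suppose that \textsc{$H_0$-Minor Packing} is solvable in time $2^{k\log k/\omega(k)}n^{\bO(1)}$. If $\omega(k)\ge\kappa^3$, this is polynomial in the size of the clique instance. Otherwise $k$, and with it $\nu\le k!$, is bounded by a computable function of $\kappa$, and we use brute force. Thus \textsc{Multicolored Clique} is in $\mathsf{FPT}$.
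\end{proof}

\section{Conclusion}

We have shown that $k$ disjoint cycles, or $k$ disjoint models of any fixed planar graph, can be detected in time $2^{\bO(k\log k)}n$. For some planar graphs, this dependence on $k$ is optimal unless $\mathsf{FPT}=\mathsf{W}[1]$.

Several questions remain. Our lower bound relies on every model needing two hubs, whereas a cycle needs only one. It therefore leaves open whether \textsc{Cycle Packing} itself admits a $2^{o(k\log k)}n^{\bO(1)}$ algorithm. More generally, one may ask for which planar $H$ the logarithm is necessary. Our algorithm also uses space exponential in $k\log k$, and it would be interesting to match the polynomial space of~\cite{LMSZ19}. Finally, our analysis gives no explicit dependence on $H$, because of Lemma~\ref{lem:piece}. We wonder whether the constant in Theorem~\ref{thm:count} can be made polynomial in $|V(H)|$.

\end{document}
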